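\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\title{Twilled Lie-Rinehart algebras and two contraction formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie-Rinehart algebra, matched pair, Gerstenhaber algebra,
Batalin-Vilkovisky algebra, derived bracket, Tian-Todorov lemma}

\begin{document}

\begin{abstract}
Huebschmann characterized twilled Lie-Rinehart algebras by means of
differential Gerstenhaber algebras, and he classified the generators of
the latter by connections on a top exterior power. We give one short
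proof of both results. The Gerstenhaber algebra acts on forms by
contraction, and two commutator formulas describe its differential and
its bracket, whether or not the structure is twilled. On scalar forms
these formulas give the characterization. On the tautological top form
they give the classification, including Koszul's theorem and the
Tian-Todorov lemma. The ground ring is arbitrary. We also show that one
implication of the characterization, as originally stated, fails for
some modules with too few linear forms, and we prove the exact statement
that replaces it.
\end{abstract}

\maketitle

\section*{Introduction}

On a complex manifold, the $(0,*)$-forms with values in holomorphic
multivector fields constitute a differential Gerstenhaber algebra, and a
holomorphic volume form provides a generator for it. Huebschmann
\cite{H2,H3} placed these facts in the theory of Lie-Rinehart algebras.
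His main result has two parts. The first, \cite[Theorem 4.4]{H2}, says
that the differential is a derivation of the bracket precisely when the
underlying pair of Lie-Rinehart algebras is twilled. The second,
\cite[Theorem 5.4.6]{H2}, classifies the generators. We deduce both from
a single lemma. In neither part do we have to compute the differential
of a bracket.

Here is the setting. Let $R$ be a commutative ring and $A$ a commutative
$R$-algebra. A \emph{Lie-Rinehart algebra} $(A,L)$ is given by an
$A$-module $L$ with an $R$-Lie bracket and an $A$-linear morphism of Lie
algebras $L\to\operatorname{Der}_R(A)$, the \emph{anchor}, such that
$[z,aw]=z(a)w+a[z,w]$. An \emph{$L$-connection} on an $A$-module $M$ is
an $R$-bilinear map $(z,m)\mapsto\nabla_zm$ which is $A$-linear in $z$
and satisfies $\nabla_z(am)=z(a)m+a\nabla_zm$. It is \emph{flat} when
its curvature $F(z,w)=[\nabla_z,\nabla_w]-\nabla_{[z,w]}$ vanishes.

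An \emph{almost twilled Lie-Rinehart algebra} $(A,L',L'')$ consists of
Lie-Rinehart algebras $(A,L')$ and $(A,L'')$, a flat $L'$-connection
$x\cdot\xi$ on $L''$, and a flat $L''$-connection $\xi\cdot x$ on $L'$.
Throughout, $x,y\in L'$ and $\xi,\eta\in L''$. Give $L=L'\oplus L''$ the
sum of the anchors and the alternating bracket which extends the two
given ones by
\begin{equation}
[x,\xi]=x\cdot\xi-\xi\cdot x.\tag{0.1}
\end{equation}
The triple is \emph{twilled} when $(A,L)$ is a Lie-Rinehart algebra.
This means that the anchor of $L$ preserves brackets and that
\[
J(z_1,z_2,z_3)=[z_1,[z_2,z_3]]-[z_2,[z_1,z_3]]-[[z_1,z_2],z_3]
\]
vanishes.

Suppose that $L'$ is finitely generated and projective. Put
$\cA=\Alt_A(L'',A)$ and
\[
G=\Alt_A(L'',\Lambda_AL')=\cA\otimes_A\Lambda_AL',\qquad
G^{q,p}=\Alt^q_A(L'',\Lambda_A^pL').
\]
This algebra is graded commutative for the total degree $|\cdot|$, and
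it is generated by $\cA$ and $L'$. The Lie-Rinehart differential $d$ of
$L''$ with coefficients in $\Lambda_AL'$ is a derivation of its product.
The \emph{crossed product Gerstenhaber bracket} on $G$ is determined by
the rules
\begin{equation}
\begin{aligned}
{}[u,v]&=-(-1)^{(|u|-1)(|v|-1)}[v,u],\\
[u,v_1v_2]&=[u,v_1]v_2+(-1)^{(|u|-1)|v_1|}v_1[u,v_2]
\end{aligned}\tag{0.2}
\end{equation}
and by its values on generators: it is the given bracket on $L'$, and
\begin{equation}
[x,\alpha]=x\cdot\alpha,\qquad[\alpha,\beta]=0
\qquad(\alpha,\beta\in\cA),\tag{0.3}
\end{equation}
where $x\cdot\alpha$ is the induced action of $L'$ on $\cA$. One calls
$G$ a \emph{differential Gerstenhaber algebra} when
\begin{equation}
B(u,v)=d[u,v]-[du,v]+(-1)^{|u|}[u,dv]\tag{0.4}
\end{equation}
is identically zero. A \emph{generator} is an $R$-linear operator
$\Delta$ on $G$ of bidegree $(0,-1)$ with
\begin{equation}
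[u,v]=(-1)^{|u|}\bigl(\Delta(uv)-(\Delta u)v-(-1)^{|u|}u\,\Delta v\bigr).
\tag{0.5}
\end{equation}
It is \emph{exact} when $\Delta^2=0$. If $d\Delta+\Delta d=0$, then
$(G,\Delta,d)$ is a \emph{weak differential Batalin-Vilkovisky algebra};
the word ``weak'' is dropped when $\Delta$ is also exact.

Theorem 3.1 below says that \textsl{$G$ is a differential Gerstenhaber
algebra if and only if the anchor of $L$ preserves brackets and every
linear form on $L$ annihilates the values of $J$}. In particular a
twilled algebra always gives a differential Gerstenhaber algebra. The
converse follows as soon as linear forms separate the elements of $L''$.
This condition is called \emph{property} P in \cite{H2}; it holds for
all projective modules, hence for Lie algebroids. It is not assumed in
\cite[Theorems 3.2 and 4.4]{H2}, but Example 3.3 shows that without it
the converse is false. Theorem 4.1 says that, for a twilled algebra with
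$L'$ of constant rank $n$, \textsl{generators correspond bijectively to
$L'$-connections on $\Lambda^n_AL'$, exact generators to flat
connections, and generators anticommuting with $d$ to $L''$-invariant
connections}. Here $L''$ is arbitrary.

The proof in \cite{H2} translates twilledness into three compatibility
equations and recovers them by expanding $d[x,y]$ and
$d(x\cdot\alpha)$ (Proposition 1.7, Lemmas 3.3 and 3.4). For the second
part it imports the ungraded correspondence of Koszul \cite{Ko}, in the
form established in \cite{H1} (see also Xu \cite{X}), and extends it to
crossed products. For vector bundles, the first part can also be
approached through double Lie algebroids; see Mackenzie \cite{Ma},
Voronov \cite{V}, and Meinrenken and Pike \cite{MP}, and compare
\cite[Theorem 4.20]{BCSX}. That route uses the duality of double vector
bundles. The proof below needs neither the compatibility equations, nor
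the ungraded correspondence, nor that duality.

The tools we use instead are known. That twilledness is expressed by a
bicomplex goes back to \cite[Theorem 1.15]{H2}; see also
\cite[Proposition 4.5]{LSX} and \cite{V}. Our second contraction formula
is a derived bracket in the sense of Kosmann-Schwarzbach \cite{KS}, and
the first has a counterpart for differential graded vector bundles
\cite{BV}. On a complex manifold the two are the Cartan homotopy
formulas, cf.\ Fiorenza and Manetti \cite{FM}, and formulas of this kind
are known to imply the Tian-Todorov lemma \cite{LR}. Obtaining a
generator from a closed basis element of a free module of rank one is a
standard device, treated abstractly by Boffo and Fiorenza \cite{BF}. Our
point is that the formulas hold \emph{before} any compatibility is
imposed, and with coefficients in any connection. They therefore detect
twilledness and classify the generators at the same time.

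Section 1 recalls the calculus of forms, Section 2 contains the lemma,
and Sections 3 and 4 contain the two theorems. The papers just cited are
not used in the proofs.

\section{Forms on an almost twilled Lie-Rinehart algebra}

Let $(A,L',L'')$ be almost twilled, and let $M$ be an $A$-module with an
$L$-connection $\nabla$. On $M=A$ we always take the anchor. Write
$\Omega(M)=\Alt_A(L,M)$ and $\Omega=\Omega(A)$. Let $i_z$ denote
insertion of $z\in L$ as first argument, and let
\begin{align*}
(\lambda_zf)(z_1,\dots,z_k)&=\nabla_z(f(z_1,\dots,z_k))
 -\sum_jf(z_1,\dots,[z,z_j],\dots,z_k),\\
(Df)(z_0,\dots,z_k)&=\sum_j(-1)^j\nabla_{z_j}(f(\dots\widehat{z_j}\dots))\\
&\qquad+\sum_{j<l}(-1)^{j+l}
 f([z_j,z_l],\dots\widehat{z_j}\dots\widehat{z_l}\dots).
\end{align*}
We use these classical signs for $d$ as well. Multiplying $k$-forms by
$(-1)^{k(k+1)/2}$ converts them into those of \cite[(1.11.3)]{H2}.
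Commutators of operators are always graded.

The three operators obey the graded Leibniz rule for the shuffle product
$\Omega\times\Omega(M)\to\Omega(M)$, and
\begin{equation}
[D,i_z]=\lambda_z,\qquad[\lambda_z,i_w]=i_{[z,w]}.\tag{1.1}
\end{equation}
These classical facts \cite{CE,Ri} require neither the Jacobi identity
nor flatness. Indeed, (1.1) is read off by separating the terms that
involve the first argument, and the Leibniz rule for $D$ follows from
those for $i_z$ and $\lambda_z$ by (1.1) and induction on the degree.

Forms are bigraded by
$\Omega^{q,p}(M)=\Alt_A^q(L'',\Alt_A^p(L',M))$, and $\Omega^{*,0}=\cA$.
Since $L'$ and $L''$ are closed under the bracket, $D=D''+D'$ with $D''$
of bidegree $(1,0)$ and $D'$ of bidegree $(0,1)$. We put
\[
C=[D'',D'].
\]
For $z$ in $L'$ or in $L''$, let $\theta_z$ be the component of
$\lambda_z$ of bidegree $(0,0)$. It is the operator induced by the
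actions of $z$ on $M$, $L'$ and $L''$; in particular
$\theta_x\alpha=x\cdot\alpha$ on $\cA$. By (0.1), the only other
component of $\lambda_x$ is the operator of bidegree $(1,-1)$ given by
\[
(\nu_xf)(z_1,\dots,z_k)=\sum_jf(z_1,\dots,z_j''\cdot x,\dots,z_k),
\]
where $z''$ is the $L''$-component of $z$. Sorting (1.1) by bidegree, we
get
\begin{equation}
[D',i_x]=\theta_x,\quad[D'',i_\xi]=\theta_\xi,\quad
[D'',i_x]=\nu_x,\quad[\theta_x,i_y]=i_{[x,y]}.\tag{1.2}
\end{equation}

\begin{lemma}
Let $N$ be one of $L,L',L''$, and grade forms by the number of arguments
from $N$. Let $T$ be a homogeneous operator with $[T,i_z]=0$ for all
$z\in N$. If $T$ raises the $N$-degree, or if it preserves the
$N$-degree and vanishes in $N$-degree zero, then $T=0$.
\end{lemma}

\begin{proof}
By induction on the $N$-degree of $f$ we have $i_zTf=\pm Ti_zf=0$ for
all $z\in N$. A form of positive $N$-degree killed by all these $i_z$ is
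zero.
\end{proof}

For instance, $D''$ is determined by $[D'',i_\xi]=\theta_\xi$. So it is
the covariant derivative of $L''$ with coefficients in $\Alt_A(L',M)$,
and symmetrically for $D'$.

\begin{lemma}
{\rm(a)} On $\Omega$, we have $D^2=0$ if and only if the anchor of $L$
preserves brackets and every linear form on $L$ annihilates the values
of $J$.

{\rm(b)} On $\Omega(M)$, we have $(D')^2=0$ if and only if $\nabla$ is
flat along $L'$, and likewise for $D''$ and $L''$. In particular,
$D^2=C$ on $\Omega$.
\end{lemma}

\begin{proof}
By (1.1), $[i_z,D^2]=[\lambda_z,D]$, and hence
\begin{equation}
[i_w,[i_z,D^2]]=[\lambda_z,\lambda_w]-\lambda_{[z,w]}.\tag{1.3}
\end{equation}
By Lemma 1.1, used twice, $D^2=0$ if and only if these operators all
vanish. The right-hand side sends $f$ to the form
\[
F(z,w)f(z_1,\dots,z_k)-\sum_jf(z_1,\dots,J(z,w,z_j),\dots,z_k).
\]
For $M=A$, the cases $k=0,1$ show that the conditions in (a) are
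necessary. They are sufficient because $f$ is linear in each argument.

For $z=x$ and $w=y$, the component of (1.3) of bidegree $(0,0)$ reads
$[i_y,[i_x,(D')^2]]=[\theta_x,\theta_y]-\theta_{[x,y]}$. Since $L'$ acts
on $L'$ and on $L''$ by Lie algebra representations, this operator is
$f\mapsto F(x,y)\circ f$. Lemma 1.1 now gives (b) for $D'$, and the case
of $D''$ is symmetric.
\end{proof}

\section{The contraction formulas}

From now on $L'$ is finitely generated and projective. The operators
$i_x$ are $A$-linear, depend $A$-linearly on $x$, have square zero, and
kill $\cA$. Hence
\[
\iota_{\alpha x_1\cdots x_p}f=\alpha\wedge i_{x_1}\cdots i_{x_p}f
\]
defines an action of the algebra $G$ on $\Omega(M)$. Thus
$\iota_{uv}=\iota_u\iota_v$ and $[\iota_u,\iota_v]=0$.

\emph{The action on $\Omega$ is faithful.} Indeed, for $u\in G^{q,p}$
and $f\in\Omega^{0,p}=\Hom_A(\Lambda_A^pL',A)$ we have
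$\iota_uf=\pm f\circ u$, and linear forms separate the elements of the
projective module $\Lambda_A^pL'$.

\begin{lemma}
For every $(M,\nabla)$ and all $u,v\in G$,
\begin{align}
[D'',\iota_u]&=\iota_{du},\tag{2.1}\\
[[\iota_u,D'],\iota_v]&=\iota_{[u,v]}.\tag{2.2}
\end{align}
\end{lemma}

\begin{proof}
Both sides of (2.1) are derivations in $u$, so it suffices to take $u$
in $\cA$ or in $L'$. For $u\in\cA$ the formula is the Leibniz rule. For
$u=x$, write $dx=\sum_l\beta_ly_l$ with $\beta_l\in\cA^1$, so that
$\xi\cdot x=\sum_l\beta_l(\xi)y_l$. Then
$\nu_x=\sum_l\beta_l\wedge i_{y_l}=\iota_{dx}$, and (1.2) applies.

The left-hand side of (2.2) obeys the two rules (0.2). The first follows
from $[\iota_u,\iota_v]=0$ and the Jacobi identity for commutators. The
second holds because taking the commutator with $[\iota_u,D']$ is a
derivation. So it suffices to compare the two sides on generators. There
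(1.2) and the Leibniz rule give
\begin{gather*}
[[i_x,D'],i_y]=[\theta_x,i_y]=i_{[x,y]},\qquad
[[i_x,D'],\iota_\alpha]=[\theta_x,\iota_\alpha]=\iota_{x\cdot\alpha},\\
[[\iota_\alpha,D'],\iota_\beta]=\pm[(D'\alpha)\wedge{},\,\beta\wedge{}]=0.
\qedhere
\end{gather*}
\end{proof}

\begin{remark}
The same computation proves that the Gerstenhaber bracket exists. It
shows that, on $\Omega$, the left-hand side of (2.2) lies in $\iota(G)$.
By faithfulness, (2.2) then defines a bracket which extends that of $L'$
and satisfies (0.2) and (0.3). Put $\theta_u=[\iota_u,D']$. Since
$(D')^2=0$ we have $[\theta_u,D']=0$, so
$\theta_{[u,v]}=[[\theta_u,\iota_v],D']=[\theta_u,\theta_v]$. Taking the
commutator with a third contraction gives the Jacobi identity.
\end{remark}

\section{Differential Gerstenhaber algebras}

\begin{theorem}
Let $(A,L',L'')$ be almost twilled, with $L'$ finitely generated and
projective. The following are equivalent.
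\begin{enumerate}
\item[(i)] The anchor of $L$ preserves brackets, and every linear form
on $L$ annihilates the values of $J$.
\item[(ii)] $C=0$ on $\Omega$.
\item[(iii)] $(G,[\cdot,\cdot],d)$ is a differential Gerstenhaber
algebra.
\end{enumerate}
These conditions hold whenever $(A,L',L'')$ is twilled. If $L''$ has
property {\rm P}, they are equivalent to $(A,L',L'')$ being twilled.
\end{theorem}

\begin{proof}
Lemma 1.2 shows that (i) and (ii) are equivalent. Apply the derivation
$[D'',\cdot\,]$ to (2.2) and use (2.1). This gives
\[
\iota_{d[u,v]}=\iota_{[du,v]}+(-1)^{|u|}[[\iota_u,C],\iota_v]
-(-1)^{|u|}\iota_{[u,dv]},
\]
that is,
\begin{equation}
\iota_{B(u,v)}=(-1)^{|u|}[[\iota_u,C],\iota_v].\tag{3.1}
\end{equation}
Since $G$ acts faithfully on $\Omega$, (ii) implies (iii).

Conversely, let $B=0$. By (3.1), the operator $T=[i_x,C]$ on $\Omega$
commutes with every $\iota_v$. It kills $1$, so it kills every
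$\alpha=\iota_\alpha1$ in $\cA$. It preserves the $L'$-degree and
commutes with every $i_y$, so $T=0$ by Lemma 1.1. Thus $C$ commutes with
every $i_x$. As $C$ raises the $L'$-degree, Lemma 1.1 gives $C=0$.

Finally, a twilled algebra satisfies (i). If $L''$ has property P, then
so has $L'\oplus L''$, and (i) forces $J=0$.
\end{proof}

We can now add the companion result \cite[Theorem 3.2]{H2}. Let
$\cL=G^{*,1}=\Alt_A(L'',L')$. By definition, $(\cL,d)$ is a differential
graded Lie algebra when $B$ vanishes on $\cL\times\cL$, and
$(\cA,\cL;d)$ is a differential graded Lie-Rinehart algebra when $B$
vanishes on $\cL\times\cA$ as well.

\begin{corollary}
Each of these two properties is equivalent to the conditions of
Theorem {\rm 3.1}.
\end{corollary}

\begin{proof}
It suffices to show that $B(\cL,\cL)=0$ implies $B=0$. By (3.1), $B$ is
symmetric up to sign and a derivation in each variable. It vanishes on
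$\cA\times\cA$ for degree reasons. So $B(x,\alpha)$ is $A$-linear in
$x$, and we need only show that it is zero. We have
$B(y,\alpha)x=B(y,\alpha x)=0$ for all $x,y$. With a dual basis
$(y_l,\gamma_l)$ of $L'$,
\[
B(x,\alpha)=\sum_l\gamma_l(x)B(y_l,\alpha)
=\sum_l(\mathrm{id}\otimes\gamma_l)\bigl(B(y_l,\alpha)x\bigr)=0.\qedhere
\]
\end{proof}

\begin{example}
Property P cannot be omitted from the last sentence of Theorem 3.1. Let
$R=A=\mathbb Q[t]$, with zero anchors. Let $L'=Ax$ be free of rank one
and abelian. Let $L''=\mathbb Q\xi\oplus\mathbb Q\eta$, with $t$ acting
as zero and $[\xi,\eta]=\eta$. Let $x$ act on $L''$ as the identity, and
let $L''$ act on $L'$ as zero. This triple is almost twilled. Since
$L''$ is a torsion module, $G=\Lambda_AL'$ and $d=0$, so $G$ is a
differential Gerstenhaber algebra. But
\[
J(x,\xi,\eta)=\eta-\eta-\eta\ne0,
\]
so the triple is not twilled.
\end{example}

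\section{Differential Batalin-Vilkovisky algebras}

Suppose now that $L'$ has constant rank $n$. Then $K=\Lambda^n_AL'$ is
projective of rank one, and it inherits a flat $L''$-connection from
$L'$. We extend every $L'$-connection $\nabla$ on $K$ to $L$ by
$\nabla_\xi k=\xi\cdot k$. The operator $D''$ on $\Omega(K)$ does not
depend on $\nabla$; we write $D'_\nabla$ for the other component. We
call $\nabla$ \emph{$L''$-invariant} when $F(\xi,x)=0$ for all $\xi$ and
$x$, that is, when
\begin{equation}
\xi\cdot\nabla_xk-\nabla_x(\xi\cdot k)
=\nabla_{\xi\cdot x}k-(x\cdot\xi)\cdot k\qquad(k\in K).\tag{4.1}
\end{equation}

Let $\varepsilon\in\Omega^{0,n}(K)$ be the tautological form,
$\varepsilon(x_1,\dots,x_n)=x_1\wedge\dots\wedge x_n$, and put
$\varphi(u)=\iota_u\varepsilon$. For $u\in G^{q,p}$,
\[
\varphi(u)(\xi_1,\dots,\xi_q,x_{p+1},\dots,x_n)
=(-1)^{p(p-1)/2}\,u(\xi_1,\dots,\xi_q)\wedge x_{p+1}\wedge\dots\wedge x_n.
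\]
The pairing $\Lambda^p_AL'\times\Lambda^{n-p}_AL'\to K$ is perfect.
Hence
\[
\varphi\colon\Alt_A(L'',\Lambda_A^*L')\longrightarrow
\Alt_A(L'',\Alt_A^{n-*}(L',K))=\Omega(K)
\]
is an isomorphism of $G$-modules. Up to the displayed sign it is the
canonical isomorphism \cite[(5.4.6.1)]{H2}.

\begin{theorem}
Let $(A,L',L'')$ be almost twilled, with $L'$ finitely generated and
projective of constant rank $n$.
\begin{enumerate}
\item[(a)] $\varphi\, d=D''\varphi$.
\item[(b)] The relation $\varphi\,\Delta=-D'_\nabla\,\varphi$ is a
bijection between $L'$-connections $\nabla$ on $K$ and generators
$\Delta$ of $G$.
\item[(c)] $\Delta$ is exact if and only if $\nabla$ is flat.
\item[(d)] $[d,\Delta]=0$ if and only if $\nabla$ is $L''$-invariant and
the conditions of Theorem {\rm 3.1} hold.
\end{enumerate}
Thus, for a twilled algebra, weak differential Batalin-Vilkovisky
structures on $G$ correspond to $L''$-invariant connections, and
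differential Batalin-Vilkovisky structures to flat $L''$-invariant
connections.
\end{theorem}

The minus sign in (b) disappears if $\varphi$ is multiplied by $(-1)^p$
on $G^{*,p}$.

\begin{proof}
We have $D'\varepsilon=0$ because $\Lambda_A^{n+1}L'=0$. Also
$i_\xi D''\varepsilon=\theta_\xi\varepsilon=0$, by (1.2) and the
definition of the action of $\xi$ on $K$. So $D''\varepsilon=0$.

(a) Apply (2.1) to $\varepsilon$.

(b) Given $\nabla$, put $\Delta=\Delta_\nabla=-\varphi^{-1}D'_\nabla\varphi$.
Applying (2.2) to $\varepsilon$, we get
\begin{align*}
\varphi([u,v])&=\iota_uD'\varphi(v)-(-1)^{|u|}D'\varphi(uv)
 +(-1)^{|u|+(|u|+1)|v|}\iota_vD'\varphi(u)\\
&=\varphi\bigl(-u\,\Delta v+(-1)^{|u|}\Delta(uv)
 -(-1)^{|u|}(\Delta u)v\bigr).
\end{align*}
This is (0.5), so $\Delta_\nabla$ is a generator. It determines
$\nabla$, since $(D'_\nabla k)(x)=\nabla_xk$.

It remains to see that every generator $\Delta_1$ arises in this way. A
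connection exists: take $\nabla_xk=\sum_lx(f_l(k))k_l$ for a dual basis
$(k_l,f_l)$ of $K$. By (0.5), the difference of two generators is a
derivation, and it kills $\cA$ for degree reasons. So generators which
agree on $L'$ are equal, and $\Delta_1-\Delta_\nabla$ restricts to an
$A$-linear form $\gamma\colon L'\to A$. Now
$D'_{\nabla-\gamma}=D'_\nabla-\gamma\wedge{}$, and
$\gamma\wedge i_x\varepsilon=\gamma(x)\varepsilon$ because
$\gamma\wedge\varepsilon=0$. Hence
$\Delta_{\nabla-\gamma}x=\Delta_\nabla x+\gamma(x)=\Delta_1x$, and
$\Delta_1=\Delta_{\nabla-\gamma}$.

(c) We have $\varphi\Delta^2=(D'_\nabla)^2\varphi$. Apply Lemma 1.2(b).

(d) By (a) and (b), $[d,\Delta]=0$ if and only if $C=0$ on $\Omega(K)$.
Since $K$ is finitely generated and projective, $\Omega(K)$ is spanned
by the products $\omega k$ with $\omega\in\Omega$ and $k\in K$. The
Leibniz rule and the definition of $D$ give
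\[
C(\omega k)=(C\omega)k+\omega\wedge Ck,\qquad
(Ck)(\xi,x)=(D^2k)(\xi,x)=F(\xi,x)k.
\]
As $K$ is a faithful $A$-module, $C$ vanishes on $\Omega(K)$ if and only
if (4.1) holds and $C$ vanishes on $\Omega$.
\end{proof}

\begin{remark}
In \cite[5.4.5]{H2} invariance is described in words, and it must be
read as (4.1). If the last term of (4.1) were left out, replacing $\xi$
by $a\xi$ would force $x(a)\,\xi\cdot k=0$, which fails on every complex
manifold of positive dimension. On a complex manifold, (4.1) says that
$\nabla_xk$ is holomorphic for local holomorphic $x$ and $k$. This is
the meaning intended in \cite[5.4.11]{H2}.
\end{remark}

\begin{corollary}[Tian-Todorov lemma]
In Theorem {\rm 4.1}, let $(A,L',L'')$ be twilled, and let
$\tau\colon K\to A$ be an isomorphism of $A$-modules which commutes with
the action of $L''$. Under the isomorphism $\tau\varphi\colon G\to\Omega$,
the operator $-D'$ corresponds to a generator which makes $G$ a
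differential Batalin-Vilkovisky algebra. The generators with this
property correspond bijectively to the forms $\gamma\in\Omega^{0,1}$
with $D\gamma=0$.
\end{corollary}

\begin{proof}
Identify $K$ with $A$ by $\tau$. The $L'$-connections are then the
operators $\nabla_xa=x(a)+\gamma(x)a$ with $\gamma\in\Omega^{0,1}$. The
anchor of $L$ preserves brackets, so the extension of $\nabla$ to $L$
has curvature $D\gamma$. Thus $\nabla$ is flat and invariant exactly
when $D\gamma=0$. Apply Theorem 4.1; the first assertion is the case
$\gamma=0$.
\end{proof}

For a complex manifold, let $A$ be the smooth complex functions and let
$L'$ and $L''$ be the vector fields of types $(1,0)$ and $(0,1)$. Then
$D'=\partial$ and $D''=\overline\partial$ on $\Omega$, and $\tau$ is a
holomorphic volume form. The corollary is then the classical lemma of
Tian and Todorov.

\end{document}
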